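\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cw}{\mathcal{C}^\omega}
\newcommand{\ECw}{\mathrm{E}\text{-}\mathcal{C}^\omega}
\newcommand{\QFAC}{\mathrm{QF}\text{-}\mathrm{AC}}
\newcommand{\QFER}{\mathrm{QF}\text{-}\mathrm{ER}}
\newcommand{\IAC}{\mathrm{Inv}\text{-}\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title{Logical metatheorems for set-valued operators with full extensionality and maximality}
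\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logical metatheorems for accretive and (generalized) monotone operators exclude proofs that use the maximality of the operator, the closedness of its graph or its extensionality. We show that uniform bar recursive bounds can be extracted from such proofs, with no continuity assumption on the operator. Besides quantifier-free and dependent choice in all types, the proof may use extensionality in all types, a nonprincipal ultrafilter and non-majorizable choice functionals such as the minimal norm selection. Restrictions are placed only on the statement that is proved, and we show that none of them can be dropped. The result also covers the resolvents of $\rho$-comonotone operators on the whole range $\gamma>\max\{0,-\rho\}$. It rests on a conservation theorem, obtained by constructing a hierarchy of countably based functionals over an arbitrary countable model of the weakly extensional system.
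\end{abstract}
\maketitle

\noindent
{\bf Keywords:} Proof mining; Metatheorems; Extensionality; Maximal monotone operators; Countably based functionals.\\
{\bf MSC2020 Classification:} 03F10, 03F35, 03D65, 47H05, 47H06

\section{Introduction}

\subsection{Motivation and summary}

Arguments about an m-accretive or maximally monotone operator $A$ routinely replace a point of the graph by an equal one, pass to limits in the graph, or infer $u\in Ax$ from maximality. The metatheorem of Pischke \cite[Theorem 5.9]{Pis24}, which guarantees uniform computable bounds for theorems about such operators, does not admit these steps in general. It is shown in \cite{Pis24} that the three principles are equivalent when the resolvents are total, and that they are incompatible with bound extraction for arbitrary $\forall\exists$-statements. On this basis, the systems of that paper are described as being in some sense optimal unless a continuity assumption is made on $A$ \cite[Remark 3.9]{Pis24}.

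\smallskip

We show that the obstruction can be confined to the statement under analysis, leaving its proof free to use all of these principles. Our main result, Theorem \ref{thm:main}, extracts bar recursive bounds with the same uniformity as in \cite{Pis24} from proofs in the systems of that paper extended by
\begin{enumerate}
\item the axiom of extensionality in all types, and hence the three principles above,
\item choice for a class of formulas of arbitrary quantifier complexity over points and sequences of the space,
\item a nonprincipal ultrafilter on $\mathbb{N}$.
\end{enumerate}
Three things are asked of the statement. It must not inspect the Cauchy sequence that represents a norm or a similar real quantity. Its function parameters must be extensional by virtue of its hypotheses, as nonexpansive maps are. Finally, an inclusion $u\in Ax$ in its conclusion is obtained only up to a prescribed error. None of these restrictions can be dropped, even if maximality is the only added principle (Proposition \ref{pro:sharp}).

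\subsection{A brief history of extensionality in proof mining}

Howard \cite{How73} showed that extensionality has no functional interpretation in G\"odel's $T$. Over the natural numbers it can be removed by the method of Luckhardt \cite{Luc73}, if the types in the choice axioms are restricted (see \cite{Koh08}). The metatheorems for abstract spaces of Kohlenbach \cite{Koh05} and Gerhardy and Kohlenbach \cite{GeK08} use a weak extensionality rule instead, because the extraction turns extensionality into uniform continuity. The same is true of the treatment of positive bounded logic in \cite{GuK16}, of its recent extension to metric structures and saturation by Kohlenbach, Neri and Wei \cite{KNW26}, and of the metatheorems for operators and semigroups in \cite{Pis24,PisSG}. For set-valued operators, Pischke \cite{PisExt} examines the difficulty caused by full extensionality and avoids it by passing to fragments of that principle, which are then supported by moduli of continuity.

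\smallskip

A second line of work eliminates discontinuous functionals from systems without abstract types. It includes Feferman's results on the $\mu$-operator (see \cite{AF98}), Hunter's conservation theorems \cite{Hun08}, and the elimination of ultrafilters by Kreuzer \cite{Kre12} and Towsner \cite{Tow14}. These results do not cover the combination of quantifier-free and dependent choice in all types that is present in \cite{Pis24}.

\subsection{Extending the scope of the metatheorems}

In Section \ref{sec:ext} we show that the two lines of work meet: the maximality of $A$ implies both that \emph{every} functional on the space is extensional and that a discontinuous functional of type $2$ exists. So the majorizable and the continuous functionals, the usual models of bar recursion, are both unavailable.

\smallskip

In Section \ref{sec:model} we therefore keep the numbers, vectors and sequences of a given model and replace all its higher types. The new functionals depend on countably much information about their arguments. They are a definable version, over an abstract space, of the countably based functionals of Wainer and Hartley \cite{Har83}, and application is modeled on Scott's graph model \cite{Sco76}. Quantifier-free choice is derived from a density theorem, as it is for the Kleene--Kreisel functionals \cite{Tro73}, and our proof of density follows the familiar joint induction with a separation property (see \cite{Ber93}). The search through the dense set uses a generic well-ordering, added in the manner of Felgner \cite{Fel71}. Section \ref{sec:practice} treats additional axioms, and Section \ref{sec:bounds} combines the resulting conservation theorem with the theorem of \cite{Pis24}.

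\section{Set-valued operators and their ground systems}\label{sec:ground}

\subsection{Operators and resolvents}

Let $X$ be a nontrivial real normed space. An operator $A:X\to 2^X$ is \emph{accretive} if $\norm{p-p'+\lambda(w-w')}\geq\norm{p-p'}$ whenever $w\in Ap$, $w'\in Ap'$ and $\lambda\geq0$. On an inner product space, it is \emph{$\rho$-comonotone} if $\langle p-p',w-w'\rangle\geq\rho\norm{w-w'}^2$ for all such pairs. The case $\rho=0$ is monotonicity, which there coincides with accretivity. The resolvents are $J^A_\gamma:=(Id+\gamma A)^{-1}$. Put $\kappa_0:=0$ in the accretive case and $\kappa_0:=\max\{0,-\rho\}$ in the comonotone case.

\begin{lemma}\label{lem:inj}
Let $\gamma>\kappa_0$, $w\in Ap$, $w'\in Ap'$ and $d:=(p+\gamma w)-(p'+\gamma w')$. Then $\norm{p-p'}\leq\norm{d}$ if $A$ is accretive, and $(\rho+\gamma)\norm{w-w'}\leq\norm{d}$ if $A$ is $\rho$-comonotone. In both cases, $d=0$ implies $p=p'$ and $w=w'$.
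\end{lemma}
\begin{proof}
The first inequality is the definition. The second follows from $\langle d,w-w'\rangle\geq(\rho+\gamma)\norm{w-w'}^2$.
\end{proof}

This standard argument uses no extensionality of $A$ and can be carried out in all the systems below.

\subsection{The ground systems}

We use the notation of \cite{Koh08,Pis24}. Types are generated from $0$ and $X$, with $\tau(\sigma)$ the type of maps from $\sigma$ to $\tau$ and $1:=0(0)$. For a base type $\iota$, the types $\iota(0)\dots(0)$ are \emph{small}, and the types $\iota(\sigma_r)\dots(\sigma_1)$ with small $\sigma_i$ are \emph{admissible}. Reals are represented by \emph{names} of type $1$. The only primitive relation is $=_0$. The formula $x=_Xy$ means $\norm{x-y}=_\RR0$, and equality in higher types is defined pointwise.

The system $\mathcal{A}^\omega[X,\norm{\cdot}]$ consists of classical arithmetic in all these types with combinators and simultaneous recursors, the axioms of a normed space, quantifier-free choice $\QFAC$ in all types, dependent choice $\DC$ for all formulas and types, and the rule
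\[
\QFER:\quad\frac{F_0\to s=_\sigma t}{F_0\to r[s]=_\tau r[t]}\qquad(F_0\text{ quantifier-free}).
\]
It proves that the vector space operations and the norm respect $=_X$ and $=_\RR$.

The systems of \cite{Pis24} add a constant $\chi_A$ of type $0(X)(X)$, where $u\in Ax$ stands for $\chi_Axu=_00$, a constant for $(\gamma,x)\mapsto J^A_\gamma x$, and constants $c_X,\tilde\gamma,m_{\tilde\gamma}$ of types $X,1,0$. The comonotone systems also have $\tilde\rho,n_{\tilde\gamma}$ of types $1,0$. With $\kappa:=0$, respectively $\kappa:=\max\{0,-2\tilde\rho\}$ in the comonotone case, the axioms are:
\begin{enumerate}
\item[(I)] $\chi_Axu\leq_01$;
\item[(II)] $\gamma>_\RR\kappa\to\gamma^{-1}(x-J^A_\gamma x)\in A(J^A_\gamma x)$;
\item[(III)] $A$ is accretive, respectively $\tilde\rho$-comonotone;
\item[(IV)] $\tilde\gamma\geq_\RR2^{-m_{\tilde\gamma}}$, and in the comonotone case $\tilde\rho\geq_\RR-\tilde\gamma/2+2^{-n_{\tilde\gamma}}$.
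\end{enumerate}
The \emph{total} systems are $\mathcal{V}^\omega$ for accretive operators and, with the parallelogram law added, $\mathcal{T}^\omega$ and $\mathcal{U}^{*\omega}$ for monotone and comonotone ones. In the three \emph{partial} systems, (II) is required only for $x=c_X$ and under the premise $\exists y\,(\gamma^{-1}(x-y)\in Ay)$. We also consider the three \emph{resolvent-free} systems, which retain only $\chi_A$, $\tilde\rho$, (I) and (III). A \emph{ground system} $\Cw$ is any of these nine.

An \emph{intended structure} is the full type structure $\mathcal{S}^{\omega,X}$ over a space and an operator satisfying the axioms. The resolvent constant denotes the resolvent where $\gamma>\kappa$ and it is defined, and $0$ elsewhere. Norms and real constants receive the canonical names $(\cdot)_\circ$ as in \cite{Koh05,Pis24}. We say that $n\in\mathbb{N}$ \emph{bounds the constants} if it bounds those of $\norm{c_X}$, $\|c_X-J^A_{\tilde\gamma}c_X\|$, $|\tilde\gamma|$, $m_{\tilde\gamma}$, $|\tilde\rho|$, $n_{\tilde\gamma}$ that belong to the language.

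\subsection{Bound extraction for the ground systems}

A $\forall$-formula ($\exists$-formula) is a quantifier-free formula preceded by universal (existential) quantifiers of admissible types. The relation $\preceq$ is $\leq$ on $0$, compares norms on $X$, and is pointwise in higher types. By $\Delta$ we denote a set of sentences $\forall\ul a\exists\ul b\preceq\ul r\,\ul a\,F$ with admissible types, closed terms $\ul r$ and a $\forall$-formula $F$. We write $\gtrsim$ for strong majorizability \cite{GeK08} and $\widehat\tau$ for the type obtained from $\tau$ by replacing $X$ with $0$.

\begin{theorem}[{\cite[Theorem 5.9]{Pis24}}]\label{thm:old}
Let $\delta$ have degree at most $1$, let $\sigma,\tau$ be admissible, and let $s$ be a closed term of type $\sigma(\delta)$. Let $B(x,y,z,u)$ be a $\forall$-formula and $C(x,y,z,v)$ an $\exists$-formula with no other free variables. From a proof of
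\[
\forall x^\delta\forall y\preceq_\sigma s(x)\forall z^\tau\left(\forall u^0B\to\exists v^0C\right)\tag{$*$}
\]
in $\Cw+\Delta$, one can extract a partial functional $\Phi$, total and bar recursively computable on majorizable arguments, such that
\[
\forall u\leq\Phi(x,z^*,n)\,B\to\exists v\leq\Phi(x,z^*,n)\,C
\]
holds in every intended structure satisfying $\Delta$, whenever $y\preceq s(x)$, $z^*\gtrsim z$ and $n$ bounds the constants. Tuples of variables are allowed. If $\widehat\tau$ has degree at most $1$, then $\Phi$ is total and computable. If $\DC$ is not used, then $\Phi$ belongs to G\"odel's $T$.
\end{theorem}

The resolvent-free systems are not listed in \cite{Pis24}. The proof given there applies to them by omitting the cases for the deleted constants and axioms.

\section{Logical systems with full extensionality}\label{sec:ext}

\subsection{The strength of maximality}

Let $(\mathrm{E}_A)$ be the statement
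\[
\forall x,x',u,u'\left(x=_Xx'\land u=_Xu'\land u\in Ax\to u'\in Ax'\right).
\]
Over the total systems it is equivalent to the maximality of $A$ and to the closedness of its graph \cite[Section 3.2]{Pis24}. Although it appears to concern $A$ alone, it affects the whole system.

\begin{theorem}\label{thm:strength}
Over each total or partial system, and without any use of choice:
\begin{enumerate}
\item $(\mathrm{E}_A)$ is equivalent to $\forall F^{0(X)},x,y\,(x=_Xy\to Fx=_0Fy)$.
\item $(\mathrm{E}_A)$ implies $\exists G^{0(1)}\forall f^1\,(Gf=_00\leftrightarrow\forall i\,(fi=_00))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the quantifier-free formula
\[
D(p,w,x,y):\equiv w\in Ap\land w+(x-y)\in A(p-\tilde\gamma(x-y)).
\]
By Lemma \ref{lem:inj}, the ground system proves $D\to x=_Xy$. By $\QFER$ it thus proves $D\to Fx=_0Fy$. Axiom (II) for $c_X$ and $\tilde\gamma$ provides $p,w$ with $w\in Ap$. For these, $(\mathrm{E}_A)$ gives $x=_Xy\to D$, which proves one direction of (1). For the other, apply the extensionality of functionals to each argument of $\chi_A$.

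For (2), the real $r_f:=\sum_i\min\{fi,1\}2^{-i-1}$ has a name that is primitive recursive in $f$. Under $(\mathrm{E}_A)$, the formula $D(p,w,r_f1_X,0_X)$ holds exactly if $r_f=_\RR0$. Let $G$ be its characteristic term.
\end{proof}

\subsection{Invariant formulas}

We next isolate the formulas that treat norms as real numbers and do not look at their names. \emph{Sorts} are generated from the base sorts $0,\RR,X$ in the same way as types, and small and admissible sorts are defined as before. The underlying type of a sort is obtained by replacing $\RR$ with $1$. Every type is also a sort. Majorizability and $\widehat\tau$ always refer to the underlying type.

\begin{definition}\label{def:sorted}
\emph{Sorted terms} are formed by sort-respecting application from variables, each with a fixed sort, and the following closed terms:
\begin{enumerate}
\item[(a)] zero, successor, and the combinators and recursors at all sorts;
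\item[(b)] closed terms not involving $X$ or the new constants, taken with arguments of sorts $0,1,\RR$ and values of sort $\RR$, which provably respect the corresponding equalities $=_0,=_1,=_\RR$;
\item[(c)] $\cdot_X$ of sort $X(X)(\RR)$, the norm of sort $\RR(X)$, and $0_X,1_X,+_X,-_X,c_X,\tilde\gamma,m_{\tilde\gamma},\tilde\rho,n_{\tilde\gamma}$ with their types as sorts;
\item[(d)] in the total systems, $\widehat J:=\lambda l,\gamma,x.\,J^A_{\max\{\gamma,\kappa+2^{-l}\}}x$ of sort $X(X)(\RR)(0)$.
\end{enumerate}
\emph{Invariant formulas} are formed from atoms $s=_0t$, $s\leq_\RR t$ and $t\in As$, with terms of sort $0$, $\RR$ and $X$ respectively, by connectives and quantifiers over small sorts.
\end{definition}

Item (b) contains the operations of real arithmetic and the identity of sort $\RR(1)$, which we suppress. Item (d) gives every resolvent whose parameter comes with a witness for $\gamma>\kappa$. For example, the proximal point iteration $x_{i+1}=J^A_{\gamma_i}x_i$ with $\gamma_i\geq\kappa+2^{-\alpha(i)}$ is given by a sorted term, and its convergence and metastability are invariant formulas. The expression $\norm{x}(0)$ is not a sorted term.

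For a small sort, let $\simeq$ be pointwise equality with respect to $=_0$, $=_\RR$ or $=_X$. For $z$ of admissible sort put
\[
\Ext(z):\equiv\forall\ul a,\ul a'\,(\ul a\simeq\ul a'\to z\ul a\simeq z\ul a'),
\]
where $z\ul a$ has base sort. This is provable if the sort of $z$ is small. Finally, $\ol\varphi$ arises from $\varphi$ by replacing each atom $t\in As$ with
\[
t\in\ol As:\equiv\exists x',u'\,(x'=_Xs\land u'=_Xt\land u'\in Ax').
\]

\subsection{The extensional systems}

\begin{definition}
The system $\ECw$ extends the ground system $\Cw$ by the following axioms.
\begin{enumerate}
\item Extensionality: $\forall F^{\tau(\sigma)},x,y\,(x=_\sigma y\to Fx=_\tau Fy)$ for all types $\sigma,\tau$.
\item Invariant choice $\IAC$: for invariant $\varphi$ all of whose free variables have small sorts,
\[
\forall\ul a\exists\ul b\,\varphi(\ul a,\ul b,\ul c)\to\exists\ul Y\forall\ul a\,\varphi(\ul a,\ul Y\ul a,\ul c).
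\]
\item There is a functional of type $0(1)$ that is the characteristic function of a nonprincipal ultrafilter on $\mathbb{N}$.
\end{enumerate}
\end{definition}

All intended structures satisfy $\ECw$, and $\ECw$ proves $(\mathrm{E}_A)$. The schemata $\QFAC$ and $\DC$ remain available in all types, and $\chi_A$ may occur in them and in arbitrary terms.

\section{Elimination of extensionality and choice}\label{sec:model}

Throughout this section, $\mathcal{K}$ is a countable many-sorted model of the theorems of $\Cw$, with domains $K_\sigma$. After identifying indiscernible elements, we may assume that $=_0$ is the identity. The model may be nonstandard. From now on, numbers, sequences and countability are understood in the sense of $\mathcal{K}$, and definability allows parameters. Angle brackets denote tuples in this section.

\subsection{Points and a generic well-ordering}

Put $N_0:=K_0$ and $N_X:=K_X/{=_X}$. Let $P$, the set of \emph{points}, be $K_1\times K_{X(0)}$ modulo pointwise equality. We treat $N_X$ and $P$ as further domains of $\mathcal{K}$ and identify $N_0$ and $N_X$ with disjoint definable subsets of $P$.

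Cantor's pairing function splits each point $b$ into a sequence of points $(b)_n$, $n\in N_0$, which determines $b$. Interleaving these sequences gives a bijection $\langle\cdot,\cdot\rangle:P^2\to P$, and longer tuples are nested to the right. The \emph{countable sets} are the sets $|s|:=\{(s)_n\mid n\in N_0\}$. They are nonempty, and $|\langle s,t\rangle|=|s|\cup|t|$. From $\DC$ we obtain:
\begin{enumerate}
\item[$(\DC_P)$] If $Q\subseteq P$ and $R\subseteq N_0\times Q\times Q$ are definable, $a\in Q$ and $\forall n\forall b\in Q\exists c\,R(n,b,c)$, then there is a point $s$ with $(s)_0=a$ and $\forall n\,R(n,(s)_n,(s)_{n+1})$.
\end{enumerate}
This principle implies countable choice for definable relations. So every definable sequence of points has the form $n\mapsto(s)_n$, and definable subsets of, and relations on, a countable set are coded by points. In particular, $(\DC_P)$ implies induction for definable subsets of $N_0$, since these have characteristic functions in $K_1$.

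\begin{lemma}\label{lem:generic}
There is a linear order $\lhd$ on $P$ such that $(\mathcal{K},\lhd)$ satisfies $(\DC_P)$, each set $\{a\mid a\unlhd b\}$ is countable, and each nonempty subset of $P$ definable in $(\mathcal{K},\lhd)$ has a least element.
\end{lemma}
\begin{proof}
A \emph{condition} is a definable linear order on a countable set in which every nonempty definable subset has a least element. By the remark on coding, the conditions form a definable family coded by points. Write $q\leq p$ if $p$ is an initial segment of $q$. The union of a descending sequence of conditions is a condition, and each condition has an extension containing any given point. As $\mathcal{K}$ is externally countable, some filter $G$ meets all definable dense sets. Its union $\lhd$ is a linear order on $P$ which has all members of $G$ as initial segments. This gives the countability of $\{a\mid a\unlhd b\}$.

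We use the usual forcing relation for a new predicate. An atomic formula of $\mathcal{K}$ is forced if it is true, and $p\Vdash a\lhd b$ if $a$ precedes $b$ in every $q\leq p$ containing both. Further, $p\Vdash\neg\varphi$ if no $q\leq p$ forces $\varphi$, and forcing commutes with $\land$ and $\forall$. For each formula this relation is definable in $\mathcal{K}$, and a formula holds in $(\mathcal{K},\lhd)$ exactly if a member of $G$ forces it.

Let $p\in G$ force the hypotheses of an instance of $(\DC_P)$ and let $p_0\leq p$. If $q\leq p$ forces $b\in Q$ and $n\in N_0$, then there are $q'\leq q$ and $c$ with $q'\Vdash c\in Q\land R(n,b,c)$. So $(\DC_P)$ in $\mathcal{K}$ yields a descending sequence $(p_n)$ and a point $s$ with $(s)_0=a$ and $p_{n+1}\Vdash R(n,(s)_n,(s)_{n+1})$. The union of the $p_n$ forces that $s$ is as required. Such conditions are thus dense below $p$, and one of them lies in $G$.

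Finally, let $Q\neq\emptyset$ be definable in $(\mathcal{K},\lhd)$ and let $p\in G$ contain an element of $Q$. By $(\DC_P)$ in the expansion, the intersection of $Q$ with the domain of $p$ is coded by a point. It is therefore definable in $\mathcal{K}$ and has a least element, which is also least in $Q$.
\end{proof}

From here on, definability refers to $(\mathcal{K},\lhd)$.

\subsection{A class of semidecidable sets}

Fix a standard finite list $\mathcal{R}$ of definable relations on $P$. It is to contain equality, $N_0$, $N_X$, the graphs of successor, addition and multiplication on $N_0$, the graphs of $(b,n)\mapsto(b)_n$ and of pairing, and the relation $|s|=\{a\mid a\unlhd b\}$. Further members will be chosen in Section \ref{sec:cons}.

A \emph{$\Sigma$-formula} is formed from the relations in $\mathcal{R}$, their negations, and unnegated atoms $b\in\alpha$ with set variables $\alpha$, using $\land$, $\lor$, $\exists b\in P$ and $\forall n\in N_0$. Points may occur as parameters. A \emph{$\Sigma$-set} is a subset of $P$ defined by a $\Sigma$-formula without set variables. Substituting $\Sigma$-formulas for set variables gives $\Sigma$-formulas, and functions with graphs in $\mathcal{R}$ may be used freely. In particular, $b\in|s|$ and $|s|\subseteq\alpha$ are $\Sigma$-formulas.

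\begin{lemma}\label{lem:sigma}
\begin{enumerate}
\item Each $\Sigma$-formula $\psi(\ul\alpha)$ is monotone in $\ul\alpha$. If it holds for nonempty definable sets $\alpha_i$, then it holds for suitable countable subsets $|s_i|\subseteq\alpha_i$.
\item There is a $\Sigma$-formula $W(e,b)$ such that each $\Sigma$-set has the form $W_e:=\{b\mid W(e,b)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows by induction on $\psi$. For $\forall n\in N_0$, choose countable subsets for each $n$ and take their unions.

For (2), code the $\Sigma$-formulas without parameters and set variables by numbers, and let a point $a$ assign the value $(a)_i$ to the variable $x_i$. Call $h$ a \emph{certificate} if each element of $|h|$ is a pair $\langle\psi,a\rangle$ of a formula code and an assignment satisfying the following conditions.
\begin{itemize}
\item If $\psi$ is a literal, then it is true under $a$.
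\item If $\psi$ is $\psi_1\land\psi_2$ (or $\psi_1\lor\psi_2$), then both (or one) of the pairs $\langle\psi_j,a\rangle$ lie in $|h|$.
\item If $\psi$ is $\exists x_i\,\psi'$, then $|h|$ contains some $\langle\psi',a'\rangle$ where $a'$ agrees with $a$ off $i$.
\item If $\psi$ is $\forall x_i\in N_0\,\psi'$, then for each $n$ the set $|h|$ contains such a pair with $(a')_i=n$.
\end{itemize}
Since $\mathcal{R}$ is finite, these conditions need only number quantifiers, so the certificates form a $\Sigma$-set. By induction on a standard formula $\psi$, it is true under $a$ exactly if $\langle\psi,a\rangle$ occurs in a certificate. The universal case uses countable choice and the closure of certificates under countable unions. Let $W(\langle\psi,a\rangle,b)$ say that $\langle\psi,a'\rangle$ occurs in a certificate, where $a'$ is $a$ with $(a)_0$ replaced by $b$.
\end{proof}

\subsection{The type structure}

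For $\alpha,\beta\subseteq P$ put
\[
\alpha\cdot\beta:=\{q\mid\exists s\,(|s|\subseteq\beta\land\langle s,q\rangle\in\alpha)\}.
\]
This operation is given by a $\Sigma$-formula, and we associate it to the left. We use $P$ as an auxiliary third base type, with $N_P:=P$.

\begin{definition}
For a base type $\iota$, the only \emph{associate} of $a\in N_\iota$ is $\{a\}$. An associate of a map $F:N_\sigma\to N_\tau$ is a $\Sigma$-set $\alpha$ such that $\alpha\cdot\beta$ is an associate of $Fx$ whenever $\beta$ is an associate of $x\in N_\sigma$. The set $N_{\tau(\sigma)}$ consists of the maps that have an associate. We write $\mathcal{N}$ for the resulting type structure.
\end{definition}

An induction on types shows that an associate determines its element, and that all $N_\sigma$ and all associates are nonempty. Here a constant map has the associate $\{\langle s,q\rangle\mid q\in\beta\}$, where $\beta$ is an associate of its value. The same induction shows that the relation ``$W_e$ and $W_{e'}$ are associates of the same element of $N_\sigma$'' is definable for each $\sigma$. So \emph{every formula about $\mathcal{N}$ expresses a definable relation between indices $e$ of associates}, and we may apply induction and $(\DC_P)$ to it.

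A \emph{typed $\Sigma$-formula} is formed like a $\Sigma$-formula, but with atoms $t=b$ in place of $b\in\alpha$. Here $t$ is a term of base type built by application from typed variables and elements of $\mathcal{N}$, and the bound variables have type $0$ or $P$. Replace application by $\cdot$, elements of $\mathcal{N}$ by associates, bound variables inside $t$ by their singletons, and $t=b$ by $b\in t$. This turns a typed $\Sigma$-formula $\varphi(\ul x)$ into a $\Sigma$-formula $\varphi^+$ with
\begin{equation}\label{eq:plus}
\varphi(\ul x)\leftrightarrow\varphi^+(\ul\alpha)\quad\text{whenever $\ul\alpha$ are associates of $\ul x$}.
\end{equation}
An inequation $t\neq b$ can be written as $\exists c\,(t=c\land c\neq b)$. Hence every quantifier-free formula with parameters in $\mathcal{N}$ is equivalent to a typed $\Sigma$-formula.

\begin{lemma}\label{lem:def}
A map $F:N_{\sigma_1}\times\dots\times N_{\sigma_r}\to N_\tau$ belongs, after currying, to $\mathcal{N}$ in each of the following cases:
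\begin{enumerate}
\item There is a $\Sigma$-formula $\psi$ such that $\{q\mid\psi(\ul\alpha,q)\}$ is an associate of $F\ul x$ whenever $\ul\alpha$ are associates of $\ul x$.
\item $\tau$ is a base type and the graph of $F$ is defined by a typed $\Sigma$-formula.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $\theta:=\{\langle s_1,\dots,s_r,q\rangle\mid\psi(|s_1|,\dots,|s_r|,q)\}$. This is a $\Sigma$-set, and Lemma \ref{lem:sigma}(1) gives $\theta\cdot\alpha_1\cdots\alpha_r=\{q\mid\psi(\ul\alpha,q)\}$. By downward induction on $i$, the set $\theta\cdot\alpha_1\cdots\alpha_i$ is an associate of $Fx_1\dots x_i$. Item (2) follows from (1) and \eqref{eq:plus}.
\end{proof}

\begin{proposition}\label{pro:arith}
$\mathcal{N}$ contains the successor, the combinators and the simultaneous recursors of all types. It satisfies induction and $\DC$ for all formulas.
\end{proposition}
\begin{proof}
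The successor and the fully applied combinators are covered by Lemma \ref{lem:def}(2). The recursors have to satisfy
\[
R_i0\ul y\,\ul z=y_i,\qquad R_i(n+1)\ul y\,\ul z=z_i(R_1n\ul y\,\ul z)\dots(R_rn\ul y\,\ul z)n\qquad(1\leq i\leq r).
\]
Let $\ul\alpha,\ul\beta$ be associates of $\ul y,\ul z$. A \emph{run of length $n$} is a family of points $s_{i,j}$, $j\leq n$, itself coded by a point, such that
\[
|s_{i,0}|\subseteq\alpha_i,\qquad|s_{i,j+1}|\subseteq\beta_i\cdot|s_{1,j}|\cdots|s_{r,j}|\cdot\{j\}\quad(j<n).
\]
Let $\theta_{i,n}$ be the union of the sets $|s_{i,n}|$ over all runs of length $n$. Then $q\in\theta_{i,n}$ is a $\Sigma$-formula in $\ul\alpha,\ul\beta,n,q$, and $\theta_{i,0}=\alpha_i$. Suppose that the $\theta_{i,n}$ are associates. We claim that
\[
\theta_{i,n+1}=\beta_i\cdot\theta_{1,n}\cdots\theta_{r,n}\cdot\{n\}.
\]
Monotonicity gives $\subseteq$. The sets on the right are associates and hence nonempty. Take any element $q_i$ from each of them. These memberships are witnessed by countable subsets of the $\theta_{i,n}$. Choose a run for each element of those subsets and form the componentwise union, which is again a run. It can be extended by the sets $\{q_i\}$, which proves $\supseteq$.

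By induction on $n$, each $\theta_{i,n}$ is thus an associate of an element depending only on $n,\ul y,\ul z$, and these elements satisfy the recursion equations. Now apply Lemma \ref{lem:def}(1) to $\exists n\,(n\in\nu\land q\in\theta_{i,n})$, where $\nu$ is the set variable for the numerical argument.

Induction holds by definability. Given the premise of an instance of $\DC$, apply $(\DC_P)$ to tuples of indices of associates. For each component, this gives a point $e$ such that $W_{(e)_n}$ is an associate of the $n$-th term of the required sequence. That sequence lies in $\mathcal{N}$ by Lemma \ref{lem:def}(1), applied to $\exists n\,(n\in\nu\land W((e)_n,q))$.
\end{proof}

\subsection{Density and quantifier-free choice}

For a type $\sigma$ and a point $s$, let $[s]_\sigma$ be the set of those $x\in N_\sigma$ which have an associate containing $|s|$. Write $\sigma=\iota(\sigma_r)\dots(\sigma_1)$ with a base type $\iota$. For a point $q=\langle s_1,\dots,s_r,a\rangle$ put
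\[
O_q:=[s_1]_{\sigma_1}\times\dots\times[s_r]_{\sigma_r},\qquad a_q:=a.
\]
If $r=0$, then $a_q=q$ and $O_q$ consists of the empty tuple.

\begin{lemma}\label{lem:nbhd}
An element $x\in N_\sigma$ lies in $[s]_\sigma$ if and only if $x\ul y=a_q$ for all $q\in|s|$ and all $\ul y\in O_q$. In particular, $[s]_\sigma\cap[t]_\sigma=[\langle s,t\rangle]_\sigma$.
\end{lemma}
\begin{proof}
A $\Sigma$-set $\alpha$ is an associate of $x$ exactly if $\alpha\cdot\beta_1\cdots\beta_r=\{x\ul y\}$ for all $\ul y$ and all associates $\ul\beta$ of $\ul y$. Suppose that $q=\langle s_1,\dots,s_r,a\rangle$ lies in such an $\alpha$ and that $\ul y\in O_q$. Choosing associates $\beta_i\supseteq|s_i|$, we get $a\in\alpha\cdot\beta_1\cdots\beta_r$, so $a=x\ul y$.

Conversely, assume the condition and let $\alpha$ be any associate of $x$. Every element of $|s|\cdot\beta_1\cdots\beta_r$ has the form $a_q$ with $q\in|s|$ and $\ul y\in O_q$, and so equals $x\ul y$. Hence $\alpha\cup|s|$ is an associate of $x$.
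\end{proof}

\begin{proposition}\label{pro:dense}
There are elements $d_\sigma\in N_{\sigma(P)}$ for all types $\sigma$ such that, with $\ev_\sigma(x,b):=x(d_{\sigma_1}(b)_1)\dots(d_{\sigma_r}(b)_r)$:
\begin{enumerate}
\item Every nonempty set $[s]_\sigma$ contains an element of the form $d_\sigma c$.
\item If $[s]_\sigma$ and $[t]_\sigma$ are nonempty and disjoint, then there are points $b,a$ with $\ev_\sigma(x,b)=a$ for all $x\in[s]_\sigma$ and $\ev_\sigma(x,b)\neq a$ for all $x\in[t]_\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\sigma$ and assume both claims for $\sigma_1,\dots,\sigma_r$. Regard each point $\langle i,b,a\rangle$ as a \emph{test}. A tuple $\ul y$ \emph{fails} it if $i\in\{1,\dots,r\}$ and $\ev_{\sigma_i}(y_i,b)\neq a$, and \emph{passes} it otherwise. Both properties are given by typed $\Sigma$-formulas. Read a point $c$ as a list of values $v_n:=((c)_n)_0$ and tests $T_{n,m}:=((c)_n)_{m+1}$. Define
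\[
d_\sigma c\,\ul y:=v_n\quad\text{for the least $n$ such that $v_n\in N_\iota$ and $\ul y$ passes $T_{n,m}$ for all $m$},
\]
with a fixed default value in $N_\iota$ if there is no such $n$. Only number quantifiers have been added, so $d_\sigma\in\mathcal{N}$ by Lemma \ref{lem:def}(2).

Call $s$ \emph{coherent} if $a_q=a_{q'}\in N_\iota$ for all $q,q'\in|s|$ with $O_q\cap O_{q'}\neq\emptyset$. By Lemma \ref{lem:nbhd}, $s$ is coherent if $[s]_\sigma\neq\emptyset$. We prove (1) by showing that \emph{for each coherent $s$ there is a $c$ with $d_\sigma c\in[s]_\sigma$}.

If $O_q$ is empty for all $q\in|s|$, then any $c$ will do. Otherwise, enumerate the $q\in|s|$ with $O_q\neq\emptyset$ as $(q_n)$, allowing repetitions, and put $v_n:=a_{q_n}$. If $v_n\neq v_m$, then the nonempty products $O_{q_n}$ and $O_{q_m}$ are disjoint, and so they are disjoint in some coordinate. Claim (2) for that coordinate gives a test $T_{n,m}$ that is passed throughout $O_{q_n}$ and failed throughout $O_{q_m}$. If $v_n=v_m$, let $T_{n,m}$ be a test with $i=0$. By countable choice, these data form a point $c$. A tuple $\ul y\in O_{q_m}$ passes all tests of row $m$, and it fails a test in each row $n$ with $v_n\neq v_m$. So $d_\sigma c\,\ul y=v_m$, and Lemma \ref{lem:nbhd} gives $d_\sigma c\in[s]_\sigma$.

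In the situation of (2), $s$ and $t$ are coherent. Since $[\langle s,t\rangle]_\sigma=\emptyset$, the point $\langle s,t\rangle$ is not coherent, by what we have just shown. So there are $q\in|s|$ and $q'\in|t|$ with $O_q\cap O_{q'}\neq\emptyset$ and $a_q\neq a_{q'}$. By Lemma \ref{lem:nbhd} and claim (1) for the $\sigma_i$, this intersection contains a tuple $(d_{\sigma_1}(b)_1,\dots,d_{\sigma_r}(b)_r)$. Then $\ev_\sigma(\cdot,b)$ equals $a_q$ on $[s]_\sigma$ and $a_{q'}$ on $[t]_\sigma$.
\end{proof}

\begin{proposition}\label{pro:qfac}
$\mathcal{N}$ satisfies $\QFAC$ in all types, with arbitrary parameters.
\end{proposition}
\begin{proof}
Suppose that $\forall\ul x\exists\ul y\,F_0(\ul x,\ul y)$ holds in $\mathcal{N}$, where $F_0$ is quantifier-free and $y_i$ has type $\tau_i$. Let $\ul d\,b$ be the tuple of the elements $d_{\tau_i}(b)_i$. Given $\ul x$, choose a witness $\ul y$ and associates $\ul\alpha,\ul\beta$ of $\ul x,\ul y$. By \eqref{eq:plus} and Lemma \ref{lem:sigma}(1), the formula $F_0^+(\ul\alpha,\cdot)$ holds for some countable sets $|s_i|\subseteq\beta_i$. By monotonicity, every tuple in the nonempty product of the $[s_i]_{\tau_i}$ is then a witness. Proposition \ref{pro:dense} yields a point $b$ with $F_0(\ul x,\ul d\,b)$.

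Let $H\ul x$ be the $\lhd$-least such point. The equation $H\ul x=b$ is equivalent to
\[
F_0(\ul x,\ul d\,b)\land\exists s\,\Big(|s|=\{a\mid a\unlhd b\}\land\forall n\,\big((s)_n=b\lor\neg F_0(\ul x,\ul d\,(s)_n)\big)\Big),
\]
which is a typed $\Sigma$-formula by the choice of $\mathcal{R}$. So $H\in\mathcal{N}$, and the components of $\lambda\ul x.\,\ul d\,(H\ul x)$ are the required choice functionals.
\end{proof}

\subsection{The conservation theorem}\label{sec:cons}

Let $\sigma$ be a small type over $\iota\in\{0,X\}$. Each $x\in N_\sigma$ is a definable map $N_0^r\to N_\iota$. Each such map has a \emph{code}, that is, a point $b$ with $x\ul n=(b)_{j(\ul n)}$ for all $\ul n$, where $j$ is a fixed coding of tuples of numbers. Conversely, each map with a code lies in $N_\sigma$ by Lemma \ref{lem:def}(2). Thus $N_\sigma$ does not depend on $\mathcal{R}$, and sending an object to the map it induces is a surjection $\pi:K_\sigma\to N_\sigma$.

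By a \emph{small map} we mean a map from a product of such sets $N_\sigma$ to another one whose graph, as a relation on codes, is definable. This notion does not depend on $\mathcal{R}$ either. The statement that $b$ is a code of $x$ is a typed $\Sigma$-formula. Lemma \ref{lem:def}(2) therefore shows that
\begin{equation}\label{eq:small}
\text{a small map belongs to $\mathcal{N}$ as soon as its graph on codes is included in $\mathcal{R}$.}
\end{equation}

\begin{theorem}\label{thm:cons}
Let $\Gamma$ be a set of invariant sentences and $\Theta$ any set of sentences with $\Cw+\Theta\vdash\ol\psi$ for all $\psi\in\Gamma$. Let $\varphi(\ul z)$ be invariant, with free variables of admissible sorts. Then
\[
\ECw+\Gamma\vdash\forall\ul z\,\varphi(\ul z)\quad\text{implies}\quad\Cw+\Theta\vdash\forall\ul z\,(\Ext(\ul z)\to\ol\varphi(\ul z)).
\]
\end{theorem}
\begin{proof}
Let $\mathcal{K}$ be a countable model of the theorems of $\Cw+\Theta$ and let $\ul z$ satisfy $\Ext(\ul z)$ in it. By the completeness theorem, it suffices to show $\mathcal{K}\models\ol\varphi(\ul z)$. Choose $\lhd$ as in Lemma \ref{lem:generic}.

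\smallskip
\emph{Step 1: the choice of $\mathcal{R}$.} We define finitely many small maps.

(i) An object $z$ of $\mathcal{K}$ of admissible sort with $\Ext(z)$ induces a small map $z'$. If its values have sort $0$ or $X$, put $z'(\pi\ul a):=\pi(z\ul a)$. If they have sort $\RR$, let $z'(\pi\ul a)$ be the name of the real $z\ul a$ that has the $\lhd$-least code. We take these maps for the given $\ul z$ and for the constants of Definition \ref{def:sorted}(c), which are provably extensional.

(ii) Put $\chi'(\pi x)(\pi u):=0$ if $\mathcal{K}\models u\in\ol Ax$, and $:=1$ otherwise. Put $J'(\pi\gamma)(\pi x):=\pi p$ if $\gamma>_\RR\kappa$ and $x=_Xp+\gamma w$ for some $w\in Ap$, and let the value be $\pi0_X$ if there are no such $p,w$ or if $\gamma\leq_\RR\kappa$. This is well defined by Lemma \ref{lem:inj}.

(iii) Consider one of the finitely many instances of $\IAC$ in the given proof, with matrix $\psi(\ul a,\ul b,\ul c)$. Send $(\ul a,\ul c)$ to the tuple $\ul b$ with $\lhd$-least code such that $\ol\psi$ holds in $\mathcal{K}$ for some $\pi$-preimages of $\ul a,\ul b,\ul c$. Use a default value if there is none.

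(iv) For a point $b$, let $Z_b:=\{n\mid(b)_n=0\}$. Define $\mathcal{F}\subseteq P$ by recursion along $\lhd$: put $b\in\mathcal{F}$ if $Z_b\cap Z_{b_1}\cap\dots\cap Z_{b_m}$ is unbounded for each list $b_1,\dots,b_m\lhd b$ of members of $\mathcal{F}$, where $m\in N_0$. Solutions of this recursion on the countable initial segments are coded by points. They exist and are unique by the least element principle, so $\mathcal{F}$ is definable. The family $\{Z_b\mid b\in\mathcal{F}\}$ has unbounded finite intersections and is maximal with this property among families of definable subsets of $N_0$. It is thus a nonprincipal ultrafilter on these sets, and we take its characteristic function on $N_1$.

Include the graphs of all these maps in $\mathcal{R}$ and form $\mathcal{N}$. By \eqref{eq:small}, the maps belong to $\mathcal{N}$. Interpret the constants of $\Cw$ by means of Proposition \ref{pro:arith} and of (i) and (ii).

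\smallskip
\emph{Step 2: transfer of invariant formulas.} For each sort $\sigma$ we define a relation $\sim_\sigma$ between the elements of $\mathcal{K}$ and of $\mathcal{N}$ of its underlying type. For a base sort, let $a\sim\pi a'$ if $a\simeq a'$. For higher sorts, let $F\sim F'$ if $a\sim a'$ always implies $Fa\sim F'a'$. These relations are definable, and they respect the defined equality of $\mathcal{K}$ on the left. For every small sort, $a\sim\pi a'$ is again equivalent to $a\simeq a'$. So at a small sort, each element on either side is related to an element on the other.

By construction, $z\sim z'$ for the objects in (i). The two interpretations of each remaining closed term of Definition \ref{def:sorted} are related as well. For (a) this follows from the defining equations, using induction on the numerical argument for the recursors. A term $t$ from (b) is therefore related to itself at its underlying type. If $f\sim_\RR\pi g$, then $tf=_\RR tg$ in $\mathcal{K}$ and $tg\sim_1t(\pi g)$, so $tf\sim_\RR t(\pi g)$; several arguments are treated in the same way. For (d), axiom (II) shows that the value of the resolvent in $\mathcal{K}$ at a parameter $>\kappa$ is a point $p$ as in (ii).

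It follows that sorted terms have related values under related assignments. We claim that for invariant $\psi$,
\begin{equation}\label{eq:transfer}
\mathcal{K}\models\ol\psi(\ul a)\iff\mathcal{N}\models\psi(\ul a')\qquad\text{whenever }\ul a\sim\ul a'.
\end{equation}
This is immediate for $=_0$, and it holds for membership by the definition of $\chi'$. The relation $\leq_\RR$ respects $=_\RR$ and is defined by a number quantifier over an equation between terms built from (a), so it is preserved too. Connectives are trivial, and quantifiers over small sorts are covered by the property of $\sim$ noted above.

\smallskip
\emph{Step 3: the axioms.} Arithmetic, $\DC$ and $\QFAC$ hold in $\mathcal{N}$ by Propositions \ref{pro:arith} and \ref{pro:qfac}. The axioms of the space, (III), (IV) and the members of $\Gamma$ are invariant, and their translations hold in $\mathcal{K}$. For (III), this is seen by passing to equal points of the graph of $A$ and using the extensionality of the norm. By \eqref{eq:transfer}, all these sentences hold in $\mathcal{N}$.

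Axiom (I) is clear. The definition of $J'$ gives the conclusion of (II) whenever $x$ has the form $p+\gamma w$ with $w\in Ap$. By (II) in $\mathcal{K}$, this is the case for all $x$ in the total systems and for $c_X$ in the partial ones. So the appropriate form of (II) holds.

By \eqref{eq:transfer}, the relation $=_X$ is the identity on $N_X$. Since the higher types consist of maps, the defined equality is the identity in every type. Thus the extensionality axioms hold and $\QFER$ is sound. The instances of $\IAC$ that are used hold by (iii) and \eqref{eq:transfer}, and the ultrafilter axiom holds by (iv).

Hence $\mathcal{N}\models\varphi(\ul z')$, and \eqref{eq:transfer} gives $\mathcal{K}\models\ol\varphi(\ul z)$.
\end{proof}

\section{Extensions needed in applications}\label{sec:practice}

An \emph{invariant $\forall$-formula} is formed from $s=_0t$, $s\neq_0t$, $s\leq_\RR t$, $t\in As$ and $t\notin As$, with sorted terms, by $\land$, $\lor$, bounded number quantifiers and universal quantifiers over small sorts. \emph{Invariant $\exists$-formulas} are defined dually, with $<_\RR$ and existential quantifiers. By prenexing, and by finite choice for the bounded quantifiers, these are provably equivalent to $\forall$- and $\exists$-formulas in the sense of Section \ref{sec:ground}.

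\subsection{Range conditions and completeness}

Call a sentence \emph{guarded} if it has the form
\[
\forall\ul x,\ul w,\ul a\,\Big(\bigwedge_iw_i\in Ax_i\to\exists\ul b\preceq\ul r\,\ul x\,\ul w\,\ul a\ F\Big).
\]
Here the variables are distinct, $\ul a$ have small sorts, $\ul b$ have small types, $\ul r$ are closed sorted terms, and $F$ is an invariant $\forall$-formula without $\notin$. The conjunction may be empty.

\begin{proposition}\label{pro:guarded}
A guarded sentence $\psi$ is provably equivalent to a sentence of the form $\Delta$, and $\Cw\vdash\psi\to\ol\psi$.
\end{proposition}
\begin{proof}
The first claim follows by prenexing. Write $\psi_0(\ul x,\ul w,\ul a)$ for the conclusion of $\psi$ and assume $w_i\in\ol Ax_i$ for all $i$. Choose $w_i'\in Ax_i'$ with $x_i'=_Xx_i$ and $w_i'=_Xw_i$. Then $\psi$ gives $\psi_0(\ul x',\ul w',\ul a)$, and hence $\ol{\psi_0}(\ul x',\ul w',\ul a)$, as membership occurs only positively. Now $\ECw$ proves that $\psi_0$ respects $=_X$. By Theorem \ref{thm:cons}, $\Cw$ proves the same of $\ol{\psi_0}$.
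\end{proof}

For accretive $A$, the range condition $\mathrm{dom}A\subseteq\bigcap_{\gamma>0}\mathrm{ran}(Id+\gamma A)$ is expressed by the guarded sentence
\[
\forall x,w,\gamma\,\big(w\in Ax\to\exists w'\preceq_Xw\,(\gamma\leq_\RR0\lor w'\in A(x-\gamma w'))\big),
\]
where the bound on $w'$ is automatic by Lemma \ref{lem:inj}. Completeness of $X$ is expressed by the guarded sentence
\[
\forall a^{X(0)}\exists p\preceq_X(\norm{a_0}+2)1_X\,\forall m\,\big(\exists i<m\,(2^{-i}\leq_\RR\norm{a_i-a_{i+1}})\lor\norm{p-a_m}\leq_\RR2^{1-m}\big).
\]
In a Banach space, one takes $p=a_i$ for the first $i$ with $2^{-i}\leq\norm{a_i-a_{i+1}}$, and the limit if there is no such $i$.

\subsection{Selections and partial resolvents}

By $\IAC$, the system $\ECw$ proves that there is a selection $a^{X(X)}$ with $ax\in Ax$ for all $x\in\mathrm{dom}A$. In $\mathrm{E}\text{-}\mathcal{T}^\omega$, maximality shows that each $Ax$ is closed and convex. If completeness is added, the usual argument with a minimizing sequence gives an element of least norm in each nonempty $Ax$, and $\IAC$ yields the minimal norm selection $A^\circ$. These functionals may therefore be used in proofs of statements that do not mention them. The majorizability assumption of \cite[Sections 4.2 and 4.3]{Pis24} is not needed for this.

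Likewise, over a resolvent-free system, $\IAC$ yields a functional that satisfies (II) under the premise $\exists y\,(\gamma^{-1}(x-y)\in Ay)$. So a proof may use partial resolvents without the assumption that their domains have a common point.

\subsection{The full range of comonotone resolvents}\label{sec:range}

For $\rho<0$, the system $\mathcal{U}^{*\omega}$ describes only the resolvents with $\gamma>-2\rho$. However, a maximally $\rho$-comonotone operator on a Hilbert space has total single-valued resolvents for all $\gamma>\kappa_0$ \cite{BMW21}. This range cannot be enlarged in general, as $A=\rho^{-1}Id$ with $\gamma=-\rho$ shows.

We work in the resolvent-free comonotone system. Put $\gamma_l:=\max\{\gamma,\kappa_0+2^{-l}\}$, let $Y$ be a variable of sort $X(X)(\RR)(0)$, and consider the invariant $\forall$-formula
\[
\mathrm{Yos}(Y):\equiv\forall l,\gamma,x\,\big(Yl\gamma x\in A(x-\gamma_l\,Yl\gamma x)\big).
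\]
It says that $Yl\gamma$ is the Yosida approximate with parameter $\gamma_l$, so that the sorted term $x-\gamma_l\,Yl\gamma x$ denotes $J^A_{\gamma_l}x$. By $\IAC$, it implies that some functional satisfies (II) with $\kappa_0$ in place of $\kappa$.

\begin{lemma}\label{lem:yos}
The ground system proves $\ol{\mathrm{Yos}}(Y)\to\Ext(Y)$. If $\mathrm{Yos}(Y)$ holds in an intended structure, $w\in Ap$ and $n\geq|\rho|,\norm{p},\norm{w}$, then $Y$ is majorized by
\[
Y_n^*:=\lambda l^0,\alpha^1,m^0.\ n+2^l\big(m+n(\alpha(0)+n+3)\big).
\]
\end{lemma}
\begin{proof}
The first claim is the case $d=0$ of Lemma \ref{lem:inj}. Since $\rho+\gamma_l\geq2^{-l}$, that lemma also gives $\norm{Yl\gamma x-w}\leq2^l\norm{x-p-\gamma_lw}$. If $\alpha\gtrsim\gamma$, then $|\gamma|\leq\alpha(0)+1$ in the representation of reals used in \cite{Koh08,Pis24}, so $\gamma_l\leq\alpha(0)+n+2$. This yields the required estimate, and $Y^*_n$ is monotone in $l$, $\alpha(0)$ and $m$.
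\end{proof}

\section{Bound extraction theorems}\label{sec:bounds}

For a number variable $k$, define approximate membership by
\[
t\in_kAs:\equiv\exists x',u'\,\big(u'\in Ax'\land\norm{s-x'}+\norm{t-u'}<_\RR2^{-k}\big).
\]
For an invariant $\exists$-formula $C$, let $C^k$ arise by replacing each unnegated $t\in As$ with $t\in_kAs$. For an invariant $\forall$-formula $B$, let $B^k$ arise by replacing each $t\notin As$ with $\neg(t\in_kAs)$. All other atoms stay as they are. Up to logical equivalence, $B^k$ and $C^k$ are again invariant $\forall$- and $\exists$-formulas. This relaxation is similar to approximate satisfaction in positive bounded logic \cite{GuK16,KNW26}.

\begin{theorem}\label{thm:main}
Let $\Cw$ be a ground system and $\Gamma$ a set of invariant sentences whose translations are provable in $\Cw+\Delta$. Let $\delta$ have degree at most $1$, let $\sigma$ be an admissible type and $\tau$ an admissible sort, and let $s$ be a closed sorted term of sort $\sigma(\delta)$. Let $B(x,y,z,u)$ be an invariant $\forall$-formula and $C(x,y,z,v)$ an invariant $\exists$-formula with no other free variables. Suppose that
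\begin{enumerate}
\item[(i)] $\ECw+\Gamma\vdash\forall x^\delta\forall y\preceq_\sigma s(x)\forall z^\tau\,(\forall u^0B\to\exists v^0C)$,
\item[(ii)] $\Cw+\Delta\vdash\forall u^0\,\ol B\to\Ext(y)\land\Ext(z)$.
\end{enumerate}
Then from these proofs one can extract a partial functional $\Phi$, total and bar recursively computable on majorizable arguments, such that
\[
\forall u\leq\Phi(k,x,z^*,n)\,B^k(x,y,z,u)\to\exists v\leq\Phi(k,x,z^*,n)\,C^k(x,y,z,v)
\]
holds in every intended structure satisfying $\Delta$, for all $k$ and $x$, whenever $y\preceq s(x)$, $z^*\gtrsim z$ and $n$ bounds the constants.

In particular:
\begin{enumerate}
\item Tuples are allowed, and $\Phi$ is total and computable if $\widehat\tau$ has degree at most $1$.
\item If membership occurs only unnegated in $B$ and only negated in $C$, then $B^k=B$ and $C^k=C$, and the conclusion is exactly that of Theorem \ref{thm:old}.
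\item Hypothesis {\rm(ii)} is automatic for parameters of small sort, and for maps for which $\forall u\,B$ asserts a Lipschitz condition or a modulus of uniform continuity on bounded sets. One may take $\Gamma=\Delta$ for any set of guarded sentences.
\item For arbitrary, not necessarily invariant, statements $(*)$, the bar recursive bounds of Theorem \ref{thm:old} can still be extracted if the proof uses as additional axioms the translations $\ol\varphi$ of any invariant sentences $\varphi$ provable in $\ECw+\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\sigma$ is an admissible type, the formula $y\preceq_\sigma s(x)$ is invariant. So Theorem \ref{thm:cons} applies to (i) with $\Theta=\Delta$. The variable $x$ has a small sort, and (ii) supplies the extensionality of $y$ and $z$. We obtain
\[
\Cw+\Delta\vdash\forall x\forall y\preceq s(x)\forall z\,(\forall u\,\ol B\to\exists v\,\ol C).
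\]
The given proofs involve only finitely many members of $\Gamma$ and $\Delta$, so this derivation can be found effectively by enumerating derivations.

The ground system proves
\[
t\in As\to t\in\ol As\qquad\text{and}\qquad t\in\ol As\to t\in_kAs.
\]
By induction on formulas, it therefore proves $B^k\to\ol B$ and $\ol C\to C^k$. Hence
\[
\Cw+\Delta\vdash\forall k,x\forall y\preceq s(x)\forall z\,(\forall u\,B^k\to\exists v\,C^k).
\]
After prenexing $B^k$ and $C^k$, this has the form $(*)$ with $(k,x)$ in place of $x$. Theorem \ref{thm:old} now gives $\Phi$, together with item (1). Item (2) holds by definition. Item (3) follows from the definition of $\Ext$ and from Proposition \ref{pro:guarded}. The additional axioms in item (4) are provable in $\Cw+\Delta$ by Theorem \ref{thm:cons}.
\end{proof}

\begin{corollary}\label{cor:range}
Let $\Cw$ be the resolvent-free comonotone system. Suppose that {\rm(i)} and {\rm(ii)} hold with an additional parameter $Y$ and the additional premise $\mathrm{Yos}(Y)$. Then the conclusion of Theorem \ref{thm:main} holds for all maximally $\rho$-comonotone operators on Hilbert spaces satisfying $\Delta$, where $Y$ denotes the Yosida approximates on the whole range $\gamma>\max\{0,-\rho\}$. The bound depends on the operator only through a number $n\geq|\rho|,\norm{p},\norm{w}$ for a single pair with $w\in Ap$.
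\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the tuple $(z,Y)$ and the formula $B\land\mathrm{Yos}(Y)$. Lemma \ref{lem:yos} provides hypothesis (ii) for $Y$ and the primitive recursive majorant $Y_n^*$, which we substitute into $\Phi$. The premise $\mathrm{Yos}(Y)^k=\mathrm{Yos}(Y)$ is true for these operators, as recalled in Section \ref{sec:range}.
\end{proof}

Finally, we show that the differences between Theorems \ref{thm:old} and \ref{thm:main} are already forced by maximality alone.

\begin{proposition}\label{pro:sharp}
Even for proofs in $\mathcal{V}^\omega+(\mathrm{E}_A)$ that use no choice, Theorem \ref{thm:main} becomes false under each of the following changes:
\begin{enumerate}
\item replacing $C^k$ by $C$;
\item dropping hypothesis {\rm(ii)};
\item dropping the requirement that the terms be sorted;
\item requiring $\Phi$ to belong to G\"odel's $T$.
\end{enumerate}
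\end{proposition}
\begin{proof}
We use $X=\RR$ with $1_X=1$ and the operator $Ax=\{0\}$. In (1)--(3), all vectors have norm at most $1$, so a putative bound is a single number $M$.

(1) This is the obstruction behind the discussions in \cite{Pis24,PisExt}. The system proves
\[
\forall u\,(w\in Ax\land\norm{w-w'}\leq2^{-u})\to w'\in Ax,
\]
and the bounded version fails for $x=w=0$ and $w'=2^{-M}$.

(2) By Theorem \ref{thm:strength}(1), the system proves
\[
\forall u\,(\norm{x-1_X}\leq2^{-u})\to Fx=_0F1_X
\]
for a variable $F^{0(X)}$. The bounded version fails for $x=1-2^{-M-1}$ and the characteristic function $F$ of $\{1\}$, which is majorized by the constant $1$.

(3) Substitute the closed term $\lambda x.\norm{x}(0)$ for $F$ in (2). Only a parameter of small sort remains. The first entry of the canonical name of $r\geq0$ codes $\lfloor2r\rfloor/2$, so the same $x$ refutes the bounded version.

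(4) By Theorem \ref{thm:strength}(2), the system contains arithmetical comprehension, and it has full induction. Gentzen's argument and an induction on the height of $\omega$-towers therefore prove transfinite induction up to $\varepsilon_0$. This proves the totality of the fast-growing function $F_{\varepsilon_0}$, which eventually dominates every function of type $1$ in $T$ (see \cite{SW12}). Totality is an invariant sentence $\forall x^0\exists v^0\,(txv=_00)$, where $v$ codes a computation and exceeds its output. So it has no bound in $T$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} controls the complexity and uniformity of $\Phi$. We make no claim about the efficiency of the proof transformation behind it. A direct transformation is available in the special case where a proof in a total system with $(\mathrm{E}_A)$ treats $A$ as a mere relation. By this we mean that $\chi_A$ occurs only in atoms $t\in As$ with $\chi_A$-free terms $s,t$, and not at all in instances of $\QFAC$ or $\QFER$. Replacing $A$ by $\ol A$ throughout then gives a proof in the ground system, because the translations of (II), (III) and $(\mathrm{E}_A)$ are provable there and the schemata are preserved. No use of $\DC$ is introduced, so such a proof yields a bound in $T$ if it avoids $\DC$. By Proposition \ref{pro:sharp}(4), no transformation with this property exists for arbitrary proofs.
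\end{remark}

\end{document}
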